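\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Folding the Zig-Zag walk:\\ a short proof of geometric ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zig-Zag walk is a non-reversible Markov chain, introduced by Monmarch\'e, which samples
a Gibbs measure on $\Z^d$. We give a short proof, using no outside result, of its geometric
ergodicity in weighted total variation. When each position coordinate is multiplied by its
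velocity, the walk becomes a family of counters that either increase by one or change sign,
and both estimates needed can be read off a single counter. The original assumption that
the potential has a strict local minimum turns out to be unnecessary. As complements, we
recover the limit theorems for ergodic averages and the continuous scaling limit.
\end{abstract}

\section{Introduction}

Given a potential $U$ on $\Z$, the Zig-Zag walk sends a state $(x,v)\in\Z\times\{-1,1\}$ to
\[
\begin{cases}
(x+v,v) & \text{with probability } e^{-(U(x+v)-U(x))_+},\\
(x,-v) & \text{otherwise.}
\end{cases}
\]
It belongs to the family of lifted Metropolis chains \cite{DHN,Gustafson}. By applying this
rule to each coordinate in turn, Monmarch\'e \cite{M} obtained a sampler on $\Z^d$ which is
a lattice version of the Zig-Zag process \cite{BFR,BRZ}. The main result on its long-time
behaviour, \cite[Theorem 11]{M} (we use the numbering of the arXiv version), is exponential
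convergence along even times in an exponentially weighted norm. It assumes that $U$ has a
strict local minimum and increases at a definite rate in each coordinate near infinity.

The proof in \cite{M} first establishes irreducibility on each parity class, by a
multidimensional path with three successive turns. Aperiodicity is then drawn from the
local minimum, a Lyapunov function is checked region by region, and Harris' theorem is
quoted from \cite{HM}. We know of no other proof. Later works on related chains concern
splitting schemes \cite{BDM}, the guided walk on $\R$ \cite{LZL} and walks with velocity
refreshment \cite{Dubail}.

The purpose of this note is to give a simpler argument. In the variables $u_i=x_iv_i$, an
update is either $u_i\to u_i+1$ or $u_i\to-u_i$. A one-dimensional path then brings any
counter to $0$ at \emph{any} prescribed large time, so the counters can be synchronized
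without looking at their interaction. This one observation replaces the proofs of both
irreducibility and aperiodicity, and the local minimum is never needed. In the same
variables the Lyapunov estimate reduces to two linear inequalities. Finally, instead of
invoking Harris' theorem, we subtract a point mass from the transition kernel and bound the
norm of what is left.

Several ingredients come from earlier work. The overall plan, a drift estimate combined
with a minorization, is classical. The signature, the idea of turning only far from the
origin (see also \cite{BRZ}) and the use of a direction-dependent exponential Lyapunov
function are taken from \cite{M}. The description ``add one or change sign'' appears in
\cite{DHN} for the lifted walk on a segment, and a similar reflection is used in \cite{FGM}
for the telegraph process. Adding a tuned constant to the weight is the idea of Hairer and
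Mattingly \cite{HM}, and Ca\~nizo and Mischler \cite{CM} carried it out on measures of mass
zero. Our last step is a condensed form of their arguments.

Section~\ref{sec:walk} sets up the walk and Section~\ref{sec:ergo} proves the main result,
Theorem~\ref{thm:main}. These two sections are the whole proof. Section~\ref{sec:compl} is
a complement, which treats the two other theorems of \cite{M} on the $d$-dimensional walk.

\bigskip
\noindent\textbf{Notations.} We write $e_1,\dots,e_d$ for the canonical basis,
$r_+=\max(r,0)$, and $\delta_z$ for the unit mass at $z$. Kernels act on measures from the
right and on functions from the left. For a signed measure $\eta$ on a countable set and a
weight $\psi>0$,
\[
\|\eta\|_\psi=\sum_z|\eta(z)|\,\psi(z)=\sup_{|f|\leqslant\psi}\eta(f).
\]

\section{The walk and its folding}\label{sec:walk}

\subsection{Definition}

Let $U:\Z^d\to\R$ and $E=\Z^d\times\{-1,1\}^d$. The update $Q_i$ of the $i$-th coordinate
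sends $(x,v)\in E$ to $(x+v_ie_i,v)$ with probability
\[
q_i(x,v)=e^{-(U(x+v_ie_i)-U(x))_+},
\]
and to $(x,v-2v_ie_i)$ otherwise. We call the first outcome a \emph{move} and the second a
\emph{flip}. The Zig-Zag walk $Z_n=(X_n,V_n)$ is the Markov chain with kernel
$Q=Q_1\cdots Q_d$.

Except in Section~\ref{sec:scaling}, we assume the growth condition of \cite{M}: for some
$R,h>0$ and all $i,x,v$,
\begin{equation}\label{H}\tag{H}
x_iv_i>R\quad\Longrightarrow\quad U(x+v_ie_i)-U(x)\geqslant h .
\end{equation}
Enlarging $R$, we take it to be an integer. Let $\pi$ be the probability measure
proportional to $e^{-U}$, and set
\[
\theta=e^{h/2},\qquad \W(x,v)=\W(x)=\sum_{i=1}^d\theta^{|x_i|}.
\]
By \eqref{H}, $\pi(|x_i|=k+1)\leqslant\theta^{-2}\pi(|x_i|=k)$ for $k>R$, so that
$\pi(\W)<\infty$.

\subsection{Equilibrium}

The \emph{signature} of a state is $\sigma(x,v)=((-1)^{x_i}v_i)_{1\leqslant i\leqslant d}$.
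For $s\in\{-1,1\}^d$, the set $\A_s=\{\sigma=s\}$ contains exactly one state at each
position. Hence $\mu_s(x,v)=\pi(x)\1_{\A_s}(x,v)$ is a probability measure with position
marginal $\pi$.

\begin{prop}\label{prop:inv}
The walk goes from $\A_s$ to $\A_{-s}$ in one step, and $\mu_sQ=\mu_{-s}$.
\end{prop}

\begin{proof}
A move or a flip of coordinate $i$ reverses $\sigma_i$ and no other component of $\sigma$,
which gives the first claim. Let $m(x,v)=\pi(x)$. Under $Q_i$, the state $(x,v)$ is entered
either by a move from $x'=x-v_ie_i$ or by a rejected move towards $x'$. Thus
\[
mQ_i(x,v)=\min(\pi(x'),\pi(x))+\big[\pi(x)-\min(\pi(x),\pi(x'))\big]=m(x,v).
\]
It remains to restrict the identity $mQ=m$ to $\A_{-s}$.
\end{proof}

\subsection{Folded coordinates}

Set $u_i=x_iv_i$, so that $|u_i|=|x_i|$. During one step of the walk, $u_i$ is affected by
$Q_i$ only, and
\[
\text{a move is }\ u_i\to u_i+1,\qquad\qquad\text{a flip is }\ u_i\to-u_i .
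\]
Whatever the values of the other coordinates,
\begin{equation}\label{rules}
q_i>0\ \text{ always},\qquad
q_i\leqslant\theta^{-2}\ \text{ if }u_i>R,\qquad
q_i=1\ \text{ if }u_i<-R-1 .
\end{equation}
The second property is \eqref{H}. The third is \eqref{H} at the state $(x+v_ie_i,-v)$,
whose $i$-th folded coordinate is $-u_i-1>R$.

\section{Ergodicity}\label{sec:ergo}

\subsection{Reaching the origin at a prescribed time}

\begin{prop}\label{prop:path}
For each $z\in E$, $\PP_z(X_n=0)>0$ for all large enough $n$.
\end{prop}

\begin{proof}
Call a sequence of updates of one counter \emph{admissible} if it flips only at values
larger than $R$. By \eqref{rules}, if an admissible sequence of length $n$ is prescribed
for each of the $d$ counters, the walk follows them all with positive probability. So it is
enough to lead one counter from a given $u\in\Z$ to $0$ by admissible sequences of all large
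lengths. For every integer $k>\max(u,R)$, the sequence
\[
u\ \xrightarrow{\ k-u\text{ moves}\ }\ k\ \xrightarrow{\ \text{flip}\ }\ -k\
\xrightarrow{\ k\text{ moves}\ }\ 0
\]
is admissible and has length $2k+1-u$. This gives all large lengths of one parity. The case
$u=0$ provides a loop at $0$ of odd length, and appending it gives the other parity.
\end{proof}

\subsection{A Lyapunov function}

Choose $b>1$ so large that $\gamma:=1/\theta+1/b<1$, and set
\[
\V=\sum_{i=1}^d\big(\theta^{-u_i}+b\,\theta^{u_i}\big),\qquad
K=\frac{2db\,\theta^{R+1}}{1-\gamma}.
\]
Then $\W\leqslant\V\leqslant(1+b)\W$. At the position $0$, $\V$ equals $d(1+b)$, which is
less than $K$.

\begin{prop}\label{prop:lyap}
For all $n\in\N$, $Q^n\V\leqslant\gamma^n\V+K$.
\end{prop}

\begin{proof}
Consider the update of a counter from $u$ to $u'$. Condition on the state just before it,
and let $q$ be the probability of a move. Then
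\begin{align*}
\E\,\theta^{-u'}&=q\,\theta^{-u-1}+(1-q)\,\theta^{u}\ \leqslant\ \theta^{-u-1}+\theta^{u},\\
\E\,\theta^{u'}&=q\,\theta^{u+1}+(1-q)\,\theta^{-u}\ \leqslant\ \theta^{u-1}+2\theta^{R+1},
\end{align*}
because \eqref{rules} gives $q\theta^{u+1}\leqslant\max(\theta^{u-1},\theta^{R+1})$ and
$(1-q)\theta^{-u}\leqslant\theta^{R+1}$. Add $b$ times the second line to the first and sum
over the counters. This yields $Q\V\leqslant\gamma\V+(1-\gamma)K$, which we iterate.
\end{proof}

\subsection{Long-time convergence}

\begin{thm}\label{thm:main}
Assume \eqref{H}. There are $C>0$ and $\rho\in(0,1)$ such that, for every $z\in E$ and
$n\in\N$,
\[
\big\|\delta_zQ^{n}-\mu_{(-1)^n\sigma(z)}\big\|_{\W}\ \leqslant\ C\rho^n\,\W(z).
\]
\end{thm}

\begin{proof}
The set $F=\{\V\leqslant16K\}$ is finite. By Proposition~\ref{prop:path}, there are an even
$N\geqslant2$ and $\alpha\in(0,1/2]$ such that $\gamma^N\leqslant1/2$ and
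$\PP_z(X_N=0)\geqslant\alpha$ for all $z\in F$. Let $P=Q^N$ and $\psi=\V+M$, where
$M=2K/\alpha-d(1+b)>0$ is chosen so that $\alpha\psi=2K$ at the position $0$.

Fix $s$, and let $o=(0,s)$ be the state of $\A_s$ at position $0$. Let $z\in\A_s$. Since
$P$ preserves $\A_s$, we have $P(z,o)\geqslant\alpha$ if $z\in F$. Subtracting
$\alpha\delta_o$ from $\delta_zP$ therefore lowers its $\psi$-norm by $2K$ if $z\in F$, and
raises it by at most $2K$ otherwise. In either case the change is at most $\V(z)/4-2K$. As
$\|\delta_zP\|_\psi\leqslant\V(z)/2+K+M$ by Proposition~\ref{prop:lyap}, we get
\[
\|\delta_zP-\alpha\delta_o\|_\psi\ \leqslant\ \tfrac34\V(z)+M-K\ \leqslant\
(1-\alpha/2)\,\psi(z),
\]
using $\alpha\leqslant1/2$ and $K\geqslant\alpha M/2$. If $\eta$ is a signed measure on
$\A_s$ of total mass zero, then $\eta P=\sum_z\eta(z)(\delta_zP-\alpha\delta_o)$, and so
\begin{equation}\label{contraction}
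\|\eta P\|_\psi\leqslant(1-\alpha/2)\|\eta\|_\psi .
\end{equation}
The measure $\eta P$ is again carried by $\A_s$ and has mass zero, so \eqref{contraction}
can be iterated.

Now let $z\in E$ and $n=kN+r$ with $0\leqslant r<N$. Take $s=(-1)^n\sigma(z)$ and
$\eta=\delta_zQ^r-\mu_s$. By Proposition~\ref{prop:inv}, $\eta$ is carried by $\A_s$ and
$\eta P^k=\delta_zQ^n-\mu_s$. By Proposition~\ref{prop:lyap},
\[
\|\eta\|_\psi\leqslant(1+b)\big(\W(z)+\pi(\W)\big)+K+2M .
\]
Since $1\leqslant\W\leqslant\psi$, applying \eqref{contraction} $k$ times proves the theorem
with $\rho=(1-\alpha/2)^{1/N}$.
\end{proof}

At even times this is the conclusion of \cite[Theorem 11]{M}, with the same weight. It is
obtained here without a strict local minimum, and so also covers potentials such as
$U(x)=\sum_i(|x_i|-1)_+$.

\section{Complements}\label{sec:compl}

\subsection{Asymptotic theorems}

The next statement contains \cite[Theorem 12]{M}. As in \cite{M,Maigret}, it is deduced from
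the Poisson equation. We use two standard facts.
\begin{itemize}
\item An irreducible chain on a countable set with invariant probability $\nu$ satisfies the
strong law of large numbers for every function in $L^1(\nu)$, from every starting point
\cite[Theorem 17.0.1]{MT}.
\item Let $(D_k)$ be square-integrable martingale differences for a filtration
$(\mathcal F_k)$. Suppose that for all $t,\varepsilon>0$, in probability,
\[
\frac1n\sum_{k\leqslant nt}\E(D_k^2\mid\mathcal F_{k-1})\to\varsigma^2t,\qquad
\frac1n\sum_{k\leqslant nt}\E(D_k^2\1_{|D_k|\geqslant\varepsilon\sqrt n}\mid\mathcal F_{k-1})\to0 .
\]
Then $(n^{-1/2}\sum_{k\leqslant nt}D_k)_{t\geqslant0}$ converges in law to $\varsigma B$,
where $B$ is a standard Brownian motion \cite[Section 3]{Helland}.
\end{itemize}

\begin{thm}
Assume \eqref{H}, fix any initial state and let $f:\Z^d\to\R$. If $\pi(|f|)<\infty$, in
particular if $f/\W$ is bounded, then $n^{-1}\sum_{k=0}^nf(X_k)\to\pi(f)$ almost surely. If
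$f/\sqrt\W$ is bounded, then for some $\varsigma\geqslant0$ the process
\[
\Big(n^{-1/2}\sum_{k=0}^{\lfloor nt\rfloor}\big(f(X_k)-\pi(f)\big)\Big)_{t\geqslant0}
\]
converges in law to $\varsigma B$ in the Skorohod topology.
\end{thm}

\begin{proof}
Let $s=\sigma(Z_0)$. By Theorem~\ref{thm:main} the walk is irreducible on
$\A_s\cup\A_{-s}$. It leaves $\nu=(\mu_s+\mu_{-s})/2$ invariant, so the first claim follows.

For the second, suppose that $\pi(f)=0$. Condition \eqref{H} also holds with $h/2$ in place
of $h$, and the corresponding weight lies between $\sqrt\W$ and $\sqrt{d\W}$. By
Theorem~\ref{thm:main}, $g=\sum_{n\geqslant0}Q^nf$ converges and $g/\sqrt\W$ is bounded.
Hence $g\in L^2(\nu)$ and $g-Qg=f$, so that
\[
\sum_{k=0}^mf(X_k)=g(Z_0)-Qg(Z_m)+\sum_{k=1}^mD_k,\qquad D_k=g(Z_k)-Qg(Z_{k-1}).
\]
The law of large numbers for $(Qg)^2$ gives $Qg(Z_m)=o(\sqrt m)$ almost surely, so only the
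martingale matters. The functions $\varphi_a(z)=\E_z(D_1^2\1_{|D_1|\geqslant a})$ are
bounded by $Q(g^2)\in L^1(\nu)$, and thus $\nu(\varphi_a)\to0$ as $a\to\infty$. The law of
large numbers for $\varphi_0$ gives the first martingale condition, with
$\varsigma^2=\nu(\varphi_0)$. For $\varphi_a$, it bounds the upper limit in the second
condition by $t\nu(\varphi_a)$, and $a$ is arbitrary.
\end{proof}

\subsection{Continuous scaling limit}\label{sec:scaling}

This part is independent of Section~\ref{sec:ergo}. For $H\in\mathcal C^1(\R^d)$, the
Zig-Zag process $(Y_t,W_t)$ follows $\dot Y=W$ and reverses the $i$-th component of $W$ at
rate $\lambda_i(Y,W)$, where $\lambda_i(y,w)=(w_i\partial_iH(y))_+$. In
\cite[Theorem 7]{M} the result below is proved for $H\in\mathcal C^2$ tending to infinity,
by identifying a core for the generator. It is quicker to compare the densities of the flip
times, by Scheff\'e's argument.

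\begin{thm}
Let $H\in\mathcal C^1(\R^d)$, and let $(X_n^\varepsilon,V_n^\varepsilon)$ be the walk with
potential $x\mapsto H(\varepsilon x)$ started at $(x_0^\varepsilon,v_0)$, where
$\varepsilon x_0^\varepsilon\to y_0$. As $\varepsilon\to0$,
$(\varepsilon X^\varepsilon_{\lfloor t/\varepsilon\rfloor},
V^\varepsilon_{\lfloor t/\varepsilon\rfloor})_{t\geqslant0}$ converges in law, in the
Skorohod topology, to the Zig-Zag process started at $(y_0,v_0)$.
\end{thm}

\begin{proof}
It suffices to work on $[0,T]$ for an arbitrary $T>0$ \cite[Theorem 16.7]{Billingsley}. A
\emph{record} is a list $\omega=(t_k,i_k)_{1\leqslant k\leqslant m}$ with $m\geqslant0$,
$0<t_1<\dots<t_m<T$ and $1\leqslant i_k\leqslant d$. We equip records with Lebesgue measure
in the times and counting measure in $m$ and the indices. Let
$\Phi(\omega)=(y_t,w_t)_{t\leqslant T}$ be the path started at $(y_0,v_0)$ with $\dot y=w$,
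in which component $i_k$ of $w$ is reversed at time $t_k$. The rates are bounded on the
region that can be reached before $T$. So the Zig-Zag process is the image under $\Phi$ of a
random record with probability density
\[
p(\omega)=\prod_{k=1}^m\lambda_{i_k}(y_{t_k},w_{t_k-})\,
\exp\Big(-\int_0^T\sum_{i=1}^d\lambda_i(y_t,w_t)\,\dd t\Big).
\]
For the walk, give each flip made during a step $n\to n+1$, with
$n<L:=\lfloor T/\varepsilon\rfloor$, an independent time uniform on
$[n\varepsilon,(n+1)\varepsilon)$. This defines a random record with some density
$p_\varepsilon$. The rescaled walk on $[0,T]$ is a function $\Phi_\varepsilon$ of this
record, since it is determined by the pairs $(n_k,i_k)$, where
$n_k=\lfloor t_k/\varepsilon\rfloor$.

Fix $\omega$, and take $\varepsilon$ so small that the $n_k$ are distinct and less than $L$.
Along the lattice path with these flips, the rescaled position during step $n$ is
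$y_{n\varepsilon}+o(1)$, uniformly in $n$. The velocity takes the same successive values as
$w$ and jumps at the times $(n_k+1)\varepsilon\to t_k$. Hence
$\Phi_\varepsilon(\omega)\to\Phi(\omega)$ in the Skorohod topology. Since $\nabla H$ is
uniformly continuous on compact sets, the probability of a move of coordinate $i$ at step
$n$ of this path is $e^{-a_{n,i}}$, with
\[
a_{n,i}=\varepsilon\lambda_i(y_{n\varepsilon},w_{n\varepsilon-})+o(\varepsilon)
\]
uniformly in $n$ (here $w_{0-}=v_0$). Therefore
\[
p_\varepsilon(\omega)=\prod_{k=1}^m\frac{e^{a_{n_k,i_k}}-1}{\varepsilon}\,
\exp\Big(-\sum_{n<L}\sum_{i=1}^da_{n,i}\Big)\ \longrightarrow\ p(\omega).
\]
Both are probability densities, so $\int|p_\varepsilon-p|=2\int(p-p_\varepsilon)_+\to0$ by
dominated convergence. For any bounded continuous functional $G$, it follows that
\[
\Big|\int G(\Phi_\varepsilon)\,p_\varepsilon-\int G(\Phi)\,p\Big|
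\leqslant\|G\|_\infty\int|p_\varepsilon-p|+\int|G(\Phi_\varepsilon)-G(\Phi)|\,p\
\longrightarrow\ 0 .\qedhere
\]
\end{proof}

\end{document}
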